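\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,microtype,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\sd}{sd}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

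\title{Bounding the Betti Numbers of Normal Toric Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I\subseteq R=\K[x_1,\ldots,x_s]$ be a toric ideal of height $c$. Even for $c=2$, the number of generators of $I$ can be arbitrarily large. We prove that if $R/I$ is normal, or only seminormal, then all its Betti numbers are bounded by a function of $c$ alone, whatever the number of variables, the degrees, or the field. In the normal case we write down $2^c-1$ binomials that generate $I$, and this number is optimal for every $c$. We also show that the graded Betti numbers of a toric splitting $I=I_1+I_2$ are given by the K\"unneth formula exactly when the heights of $I_1$ and $I_2$ add up to $c$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{toric ideal} is a prime ideal of $R=\K[x_1,\ldots,x_s]$ generated by differences of monomials. These ideals define affine semigroup rings and toric varieties, and their generating sets are the Markov bases of algebraic statistics \cite{DS}; the books \cite{MS,St} are general references. A positively graded toric ideal $I$ has \emph{Betti numbers}
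\[
  \beta_i(R/I)=\dim_\K\Tor_i^R(R/I,\K).
\]
Each is a sum of dimensions of simplicial homology groups, one for each multidegree \cite{BH,CM}. This formula does not say which multidegrees contribute, or how many.

One way to gain control is to break $I$ into smaller pieces. Favacchio, Hofscheier, Keiper, and Van Tuyl \cite{FHKVT} introduced \emph{toric splittings} $I=I_1+I_2$ for this purpose and computed Betti numbers for several constructions. Gimenez and Srinivasan \cite{GS} related splittings to gluings of semigroups, and Katsabekis and Thoma \cite{KT1,KT2} gave criteria for their existence. Many ideals do not split, however: in height two, only complete intersections do \cite{KT2}. So it is natural to ask directly whether a toric ideal of small height must have a small resolution.

In general it need not. The smooth projective monomial curve with exponents $0,1,d-1,d$ has an ideal of height two with $d$ minimal generators. Peeva and Sturmfels \cite{PS} showed that three generators suffice in height two when $R/I$ is Cohen--Macaulay. In height three this hypothesis no longer helps, by Bresinsky's monomial curves \cite{Br}. See \cite{MoS} for the many boundedness problems that grew out of these examples. The projective dimension, on the other hand, is at most $2^c-1$ for every toric ideal of height $c$ \cite{PS}.

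We show that normality makes the entire resolution bounded. The twisted cubic is a model for what happens. Modulo $2$, its lattice has the three nonzero vectors $1010$, $0101$, and $1111$. The corresponding squarefree monomials have square roots in $R/I$:
\[
  x_1x_3=x_2^2,\qquad x_2x_4=x_3^2,\qquad x_1x_2x_3x_4=(x_2x_3)^2 .
\]
After cancelling common factors, these three equations generate $I$.

In Section \ref{s.generators} we prove that this recipe works whenever $R/I$ is normal, provided that the square roots are chosen by a monomial order (Theorem \ref{t.generators}). Thus a normal toric ideal of height $c$ satisfies
\[
  \beta_1(R/I)\le 2^c-1 ,
\]
and equality occurs for every $c$. Our main result, proved in Section \ref{s.betti}, bounds all the syzygies. For every $i\ge1$ (Corollary \ref{c.main}),
\[
  \beta_i(R/I)\le\binom{(i+2)^c-1}{i}\ \text{ if $R/I$ is normal},\qquad
  \beta_i(R/I)\le\binom{(i+3)^c-1}{i}\ \text{ if it is seminormal}.
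\]
Hence only finitely many Betti sequences occur for seminormal toric ideals of a given height, in all dimensions together. Seminormal toric rings need not be Cohen--Macaulay. Both bounds come from Theorem \ref{t.main}, which also applies to the normalization of an arbitrary toric ring.

We are not aware of an earlier bound in terms of the height alone, even for the number of generators of a normal toric ideal of height three. The closest results are the following. Sturmfels \cite[Theorem 13.14]{St} bounded the degrees of the generators of a homogeneous normal toric ideal by the dimension. Simis and Villarreal \cite{SV} showed that the generators can be chosen to have a squarefree term. Bayer, Popescu, and Sturmfels \cite{BPS} resolved unimodular ideals using hyperplane arrangements on a torus, and this has been extended to normalizations of all toric rings \cite{BE,HHL}. The number of cells in those arrangements is unbounded even for $c=1$. Averaging two congruent lattice points, which we do repeatedly, is an idea going back to Minkowski and Doignon \cite{Do}. Peeva and Sturmfels \cite{PS} applied it within one multidegree. Our new step is to apply it across different multidegrees.

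We do not claim that our bounds are optimal for $i\ge2$. The natural candidate for the optimal bound is $i!\,S(c+1,i+1)$, where $S$ denotes a Stirling number of the second kind. We can prove this only for $i=1$ and for unimodular ideals (Theorem \ref{t.unimodular}), which include the toric ideals of bipartite graphs.

Section \ref{s.background} fixes notation, and Sections \ref{s.generators} and \ref{s.betti} contain the main results. Section \ref{s.graphs} treats sharpness and graphs. It also determines when the Betti numbers of a splitting satisfy the K\"unneth formula, addressing \cite[Question 5.2]{FHKVT}. We close with some questions.

\section{Notation and Background}\label{s.background}

\subsection{Toric ideals and their Betti numbers}
Let $\K$ be any field. For $u\in\Z^s$, write $\supp(u)=\{j\mid u_j\ne0\}$ and $u=u_+-u_-$, where $u_+,u_-\in\N^s$ have disjoint supports. Vectors are compared coordinatewise. For $F\subseteq[s]=\{1,\ldots,s\}$, let $e_F$ be the $0/1$ vector with support $F$.

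Fix an $n\times s$ integer matrix $A=[\alpha_1\ \cdots\ \alpha_s]$, and put
\[
  L=\ker(A)\subseteq\Z^s,\qquad c=\rank L,\qquad Q=A\N^s,\qquad \Z Q=A\Z^s .
\]
The toric ideal $I_A=\langle x^{u_+}-x^{u_-}\mid u\in L\rangle$ has height $c$, and $R/I_A$ is the semigroup ring $\K[Q]$. We always assume that $L\cap\N^s=\{0\}$. Then some integer linear form is positive on every $\alpha_j$. So the multigrading $\deg x_j=\alpha_j$ refines a positive $\Z$-grading.

It costs nothing to work with modules. A \emph{$Q$-module} is a set $N=W+Q$, where $W\subseteq\Z Q$ is finite and nonempty. We take $W$ minimal. The span $\K[N]$ of the corresponding monomials is then a multigraded $R$-module with $t=|W|$ minimal generators. The main case is $N=Q$, where $W=\{0\}$ and $t=1$. For $b\in\Z Q$, define
\[
  \F_b=\{u\in\N^s\mid b-Au\in W\},\qquad
  \Delta_b=\{F\subseteq[s]\mid b-Ae_F\in N\}.
\]
The set $\F_b$ is finite, and the faces of the simplicial complex $\Delta_b$ are the subsets of the supports of its elements. The degree $b$ part of the Koszul complex of $\K[N]$ is the augmented chain complex of $\Delta_b$, shifted by one. This gives the following standard formula.

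\begin{theorem}[\cite{BH,CM}]\label{t.hochster}
For all $i\ge0$ and $b\in\Z Q$, we have $\beta_{i,b}(\K[N])=\dim_\K\widetilde H_{i-1}(\Delta_b;\K)$.
\end{theorem}

The next lemma is the averaging argument of \cite{PS}.

\begin{lemma}\label{l.average}
Let $m\ge2$ be an integer. If $u,u'\in\F_b$ and $u-u'\in mL$, then $\supp(u)\cup\supp(u')\in\Delta_b$. In particular, $\Delta_b$ has at most $t2^c$ facets.
\end{lemma}

\begin{proof}
The vector $u+\frac1m(u'-u)$ lies in $\F_b$ and has support $\supp(u)\cup\supp(u')$. So two vectors whose supports are distinct facets are incongruent modulo $2L$. The set $\F_b$ lies in $t$ cosets of $L$, and hence in $t2^c$ cosets of $2L$.
\end{proof}

\subsection{Normality}
Let $\overline Q=\Z Q\cap\R_{\ge0}Q$. Then $\K[\overline Q]$ is the normalization of $\K[Q]$.

\begin{definition}
The ideal $I_A$ is \emph{normal} if $Q=\overline Q$. It is \emph{seminormal} if $b\in\Z Q$ and $2b,3b\in Q$ imply $b\in Q$. A $Q$-module $N$ is \emph{integrally closed} if
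\[
  N=\Z Q\cap\bigl(\conv(W)+\R_{\ge0}Q\bigr).
\]
\end{definition}

The first two conditions say that the ring $R/I_A$ is normal, respectively seminormal. The $Q$-module $\overline Q$ is always integrally closed.

\begin{remark}\label{r.seminormal}
Suppose that $I_A$ is seminormal, $b\in\Z Q$, and $kb\in Q$ for all $k\ge k_0$. If $k_0\ge2$, then $2(k_0-1)b$ and $3(k_0-1)b$ lie in $Q$, so $(k_0-1)b\in Q$. By descent, $b\in Q$.
\end{remark}

\subsection{Toric ideals of graphs}
The toric ideal $I_G$ of a finite simple graph $G$ is $I_A$, where $A$ is the vertex-edge incidence matrix. Let $G$ be connected, with $n$ vertices and $q$ edges. The height of $I_G$ is $q-n+1$ if $G$ is bipartite and $q-n$ otherwise. In the bipartite case $A$ is totally unimodular, and the minimal generators of $I_G$ correspond to the chordless cycles of $G$. See \cite[Chapter 10]{V} for these facts.

\section{Generators of normal toric ideals}\label{s.generators}

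In this section $I_A$ is normal and $N=Q$, so that $\F_b=\{u\in\N^s\mid Au=b\}$. Fix a monomial order $\prec$ on $\N^s$.

\begin{construction}\label{con.roots}
Let $\mathcal C\subseteq\{0,1\}^s$ be the set of reductions modulo $2$ of the vectors in $L$. Since $L\cap2\Z^s=2L$, we have $|\mathcal C|=2^c$. Let $\epsilon\in\mathcal C$ be the reduction of $w\in L$. The vector
\[
  \tfrac12A\epsilon=A\bigl(\tfrac12(\epsilon-w)\bigr)
\]
lies in $\Z Q$ and in $\R_{\ge0}Q$, so it lies in $Q$. Let $z_\epsilon$ be the $\prec$-least vector of $\N^s$ with $Az_\epsilon=\frac12A\epsilon$, and set
\[
  w_\epsilon=2z_\epsilon-\epsilon\in L,\qquad
  f_\epsilon=x^{(w_\epsilon)_+}-x^{(w_\epsilon)_-}\in I_A .
\]
In other words, $x^{z_\epsilon}$ is the least square root of $x^\epsilon$ modulo $I_A$, and $f_\epsilon$ is $x^{2z_\epsilon}-x^\epsilon$ with the common factor removed. Note that $f_0=0$.
\end{construction}

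\begin{theorem}\label{t.generators}
A normal toric ideal $I_A$ of height $c$ is generated by the $2^c-1$ binomials $f_\epsilon$ with $0\ne\epsilon\in\mathcal C$.
\end{theorem}

\begin{proof}
Let $J$ be the ideal generated by these binomials. For $u,u'\in\F_b$, write $u\sim u'$ if $x^u-x^{u'}\in J$. We must show that each nonempty $\F_b$ is a single equivalence class. Suppose not, and choose a counterexample $b$ of least degree in the positive $\Z$-grading. If the supports of two vectors in $\F_b$ meet, we can cancel a variable and use the minimality of $b$. Therefore
\begin{equation}\label{e.disjoint}
  \text{inequivalent vectors of $\F_b$ have disjoint supports.}
\end{equation}

Call a vector \emph{squarefree} if its entries are at most $1$. If the $\prec$-least element of some class is not squarefree, let $u$ be such an element. Otherwise, let $u$ be the $\prec$-least element of $\F_b$. In both cases, let $u'$ be the $\prec$-least element of a class not containing $u$.

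Let $\epsilon\in\mathcal C$ be the reduction of $u-u'$ modulo $2$. By \eqref{e.disjoint},
\[
  p:=\tfrac12(u+u'-\epsilon)=\lfloor u/2\rfloor+\lfloor u'/2\rfloor .
\]
Put $v=p+z_\epsilon$. Since $b-Ap=\frac12A\epsilon$ and $\prec$ is compatible with addition, $v$ is the $\prec$-least vector of $\F_b$ with $v\ge p$. We claim that $v=u$.

If $u$ is squarefree, then so is $u'$, and $u$ is the least element of $\F_b$. Thus $p=0$ and $v=u$. Now suppose that $u$ is not squarefree. The support of $v\ge\lfloor u/2\rfloor$ meets that of $u$, so $v\sim u$ by \eqref{e.disjoint}. Hence $v\not\sim u'$, and the support of $v\ge\lfloor u'/2\rfloor$ does not meet that of $u'$. This forces $\lfloor u'/2\rfloor=0$. So $u\ge p$, which gives $v\preceq u$. As $u$ is least in its class, $v=u$.

It follows that $u-u'=2v-(u+u')=2z_\epsilon-\epsilon=w_\epsilon$. The supports of $u$ and $u'$ are disjoint, so $x^u-x^{u'}=f_\epsilon\in J$. This contradicts $u\not\sim u'$.
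\end{proof}

\begin{remark}
The term $x^{(w_\epsilon)_-}$ divides $x^\epsilon$, so we recover the squarefree terms found in \cite{SV}. The square roots cannot be chosen arbitrarily. For the ideal $\langle x_1x_2-x_3x_4,\,x_3x_4-x_5x_6\rangle$, one could take $x_5x_6$ as the root of $x_1x_2x_3x_4$, and symmetrically for the other two vectors. This would produce three quartics.
\end{remark}

Example \ref{ex.sharp} will show that $2^c-1$ generators can be necessary. Seminormal ideals can need more.

\begin{example}\label{ex.seminormal}
Send $x_1,\ldots,x_6$ to $y_1z_1,\ y_2z_1,\ y_1z_2,\ y_2z_2,\ y_2^2w,\ y_1^2w$. The kernel has height two. The normalization is obtained by adjoining $y_1y_2w$, and the monomials it adds are the $y_1^ay_2^{a'}w^{(a+a')/2}$ with $a$ and $a'$ odd. The cube of such a monomial has the same form, so the kernel is seminormal. Each of the four binomials
\[
  x_1x_4-x_2x_3,\quad x_1^2x_5-x_2^2x_6,\quad x_1x_3x_5-x_2x_4x_6,\quad x_3^2x_5-x_4^2x_6
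\]
involves the only two monomials of its multidegree, and these are coprime. So all four are minimal generators.
\end{example}

\section{Higher Betti numbers}\label{s.betti}

Let $N$ be a $Q$-module with $t$ minimal generators, and fix an integer $i\ge1$. We first isolate the consequence of normality that we need.

\begin{definition}
Let $h\ge0$ be an integer. We say that $N$ \emph{satisfies $P(i,h)$} if for all $b\in\Z Q$ and all $u_0,\ldots,u_i\in\F_b$, not necessarily distinct, the set
\[
  T=\{j\in[s]\mid (u_k)_j>h\text{ for some }k\}
\]
is a face of $\Delta_b$.
\end{definition}

\begin{lemma}\label{l.condition}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $N$ is integrally closed, then $N$ satisfies $P(i,i)$.
\item If $I_A$ is seminormal, then $Q$ satisfies $P(i,i+1)$.
\item If $d\ge0$ is an integer with $d\alpha_j+\overline Q\subseteq Q$ for all $j$, then $Q$ satisfies $P(i,h)$ for $h=(d+1)(i+1)-1$.
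\end{enumerate}
\end{lemma}

\begin{proof}
Take $u_0,\ldots,u_i$ and $T$ as in the definition, and let $y=\frac1{i+1}(u_0+\cdots+u_i)$. We may assume $T\neq\emptyset$.

(i) Here $y\ge e_T$ and $b-Ay\in\conv(W)$. So $b-Ae_T=(b-Ay)+A(y-e_T)$ lies in $N$.

(ii) Let $k\ge i(i+1)$, and write $k=q(i+1)+r$ with $0\le r\le i\le q$. The vector $z=q(u_0+\cdots+u_i)+ru_0$ satisfies $Az=kb$. For $j\in T$ we have $z_j\ge q(i+2)\ge k$. Thus $k(b-Ae_T)=A(z-ke_T)\in Q$ for all large $k$, and Remark \ref{r.seminormal} gives $b-Ae_T\in Q$.

(iii) Here $y\ge(d+1)e_T$. For $j\in T$ we get $b-Ae_T-d\alpha_j\in\overline Q$, and so $b-Ae_T\in Q$.
\end{proof}

By Theorem \ref{t.hochster}, only the degrees $b$ for which $\Delta_b$ has a vertex can contribute to $\beta_i$. For each such $b$, choose a set $U_b\subseteq\F_b$ containing exactly one vector with support $F$ for each facet $F$ of $\Delta_b$, and nothing else. For a nonempty $\sigma\subseteq U_b$, put
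\[
  C(\sigma)=\bigcap_{u\in\sigma}\supp(u).
\]

\begin{definition}
A subset $\tau\subseteq U_b$ with $i+1$ elements is an \emph{$h$-light simplex} of degree $b$ if $C(\tau)=\emptyset$ and some vector in $\tau$ has all its entries at most $h$.
\end{definition}

The main theorem rests on two lemmas. The first says that light simplices carry all the homology.

\begin{lemma}\label{l.homology}
If $N$ satisfies $P(i,h)$, then $\beta_{i,b}(\K[N])$ is at most the number of $h$-light simplices of degree $b$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the full simplex on the vertex set $U_b$. Let $\Gamma\subseteq\Sigma$ be the subcomplex whose nonempty faces are the $\sigma$ with $C(\sigma)\ne\emptyset$. Then $\Gamma$ is the nerve of the cover of $\Delta_b$ by its facets, so it is homotopy equivalent to $\Delta_b$ \cite[Theorem 10.6]{Bj}. Since $\Sigma$ is contractible, Theorem \ref{t.hochster} gives
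\[
  \beta_{i,b}(\K[N])=\dim_\K H_i(\Sigma,\Gamma;\K).
\]

For a nonempty $\sigma\subseteq U_b$, let $T(\sigma)$ be the set of $j$ such that $u_j>h$ for some $u\in\sigma$. We claim that $C(\sigma)\cup T(\sigma)\in\Delta_b$ whenever $|\sigma|\le i+1$. Write $C=C(\sigma)$. The vectors $u-e_C$ with $u\in\sigma$ lie in $\F_{b-Ae_C}$, and their entries outside $C$ are unchanged. By $P(i,h)$, the set $T(\sigma)\setminus C$ is a face of $\Delta_{b-Ae_C}$. This is the claim.

We can therefore choose $\phi(\sigma)\in U_b$ for every nonempty $\sigma$ as follows. If $2\le|\sigma|\le i+1$, let $\phi(\sigma)$ be a vector whose support contains $C(\sigma)\cup T(\sigma)$. Otherwise let $\phi(\sigma)$ be an element of $\sigma$. For comparison, also choose an element $\psi(\sigma)\in\sigma$ for every nonempty $\sigma$.

Both $\phi$ and $\psi$ define simplicial maps from the barycentric subdivision $\sd\Sigma$ to $\Sigma$. Consider a simplex $\sigma_0\subset\cdots\subset\sigma_r$ of $\sd\Gamma$. The nonempty set $C(\sigma_r)$ is contained in the supports of all the $\phi(\sigma_k)$ and all the $\psi(\sigma_k)$. So these vectors together form a face of $\Gamma$. Thus $\phi$ and $\psi$ are contiguous maps of pairs $(\sd\Sigma,\sd\Gamma)\to(\Sigma,\Gamma)$, and they induce the same map on homology. The map induced by $\psi$ is inverse to the subdivision isomorphism \cite[\S17]{Mu}. Hence every relative $i$-cycle $z$ is homologous to $\phi_\#(\sd z)$.

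The chain $\phi_\#(\sd z)$ is a linear combination of $i$-simplices
\[
  \tau=\{\phi(\sigma_0),\ldots,\phi(\sigma_i)\},\qquad
  \sigma_0\subset\cdots\subset\sigma_i,\quad|\sigma_k|=k+1 .
\]
Write $\sigma_0=\{u\}$, so that $u=\phi(\sigma_0)\in\tau$. If $u_j>h$ for some $j$, then $j\in T(\sigma_k)$ for every $k$, and so $j\in C(\tau)$. Consequently every such $\tau$ that is not a face of $\Gamma$ is $h$-light. So each class in $H_i(\Sigma,\Gamma;\K)$ is represented by a cycle in the span of the $h$-light simplices.
\end{proof}

The second lemma counts the light simplices of all degrees at once. It needs no hypothesis on $N$.

\begin{lemma}\label{l.count}
Let $m=h+2$. The total number of $h$-light simplices, over all degrees $b$, is at most $t\binom{tm^c-1}{i}$.
\end{lemma}

\begin{proof}
For each light simplex $\tau=\{u_0,\ldots,u_i\}$ of degree $b$, choose the labelling so that all entries of $u_0$ are at most $h$. Define the \emph{signature} of $\tau$ to be the pair consisting of
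\[
  w=b-Au_0\in W\qquad\text{and}\qquad
  \{\,u_k-u_0+mL\mid1\le k\le i\,\}\subseteq\Z^s/mL .
\]
The supports of $u_0,\ldots,u_i$ are distinct facets. By Lemma \ref{l.average}, the $i$ classes above are distinct and nonzero. Moreover $A(u_k-u_0)\in w-W$, so for a given $w$ they lie in a set of $tm^c$ classes that includes zero. Hence there are at most $t\binom{tm^c-1}{i}$ signatures. It remains to show that a signature determines $b$ and $\tau$.

Let $\tau'=\{u'_0,\ldots,u'_i\}$ be a light simplex of degree $b'$ with the same signature. After renumbering $u'_1,\ldots,u'_i$, we have $u'_k-u'_0\equiv u_k-u_0\pmod{mL}$ for all $k$. For $0\le k\le i$, set
\[
  v_k=u_k+\tfrac1m\bigl((u'_k-u'_0)-(u_k-u_0)\bigr)\in u_k+L .
\]
Then $v_k$ is an integer vector, and
\begin{equation}\label{e.interpolate}
  mv_k=(m-1)u_k+u'_k+(u_0-u'_0).
\end{equation}
Every entry of $u_0-u'_0$ is at least $-h=-(m-2)$. Let $D=\{j\mid(u_0)_j>(u'_0)_j\}$. From \eqref{e.interpolate} we read off three facts:
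\begin{itemize}
\item $m(v_k)_j>-m$ for every $j$, so $v_k\ge0$ and $v_k\in\F_b$;
\item if $(u_k)_j\ge1$, then $m(v_k)_j\ge(m-1)-(m-2)>0$;
\item if $j\in D$, then $m(v_k)_j>0$.
\end{itemize}
Thus $\supp(u_k)\cup D$ is a face of $\Delta_b$. Since $\supp(u_k)$ is a facet, $D\subseteq\supp(u_k)$. This holds for every $k$, so $D\subseteq C(\tau)=\emptyset$. In other words, $u_0\le u'_0$.

By symmetry $u_0=u'_0$, and therefore $b=w+Au_0=b'$. Now $u_k$ and $u'_k$ lie in $U_b$ and are congruent modulo $mL$. By Lemma \ref{l.average} they have the same support, so they are equal.
\end{proof}

\begin{theorem}\label{t.main}
Let $I_A$ be a toric ideal of height $c$, and let $N$ be a $Q$-module with $t$ minimal generators. If $i\ge1$ and $N$ satisfies $P(i,h)$, then
\[
  \beta_i(\K[N])\le t\binom{t(h+2)^c-1}{i}.
\]
\end{theorem}

\begin{proof}
Sum the inequality of Lemma \ref{l.homology} over all $b$ and apply Lemma \ref{l.count}.
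\end{proof}

We now specialize to the toric ideal itself.

\begin{corollary}\label{c.main}
Let $I_A$ be a toric ideal of height $c$, in any number of variables and over any field, and let $i\ge1$.
\begin{enumerate}[label=(\roman*)]
\item If $I_A$ is normal, then $\beta_i(R/I_A)\le\binom{(i+2)^c-1}{i}$.
\item If $I_A$ is seminormal, then $\beta_i(R/I_A)\le\binom{(i+3)^c-1}{i}$.
\item For fixed $c$, only finitely many sequences $(\beta_0,\beta_1,\ldots)$ occur as the Betti numbers of $R/I_A$ with $I_A$ seminormal.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i) and (ii), take $N=Q$ in Theorem \ref{t.main} and use Lemma \ref{l.condition}. By Lemma \ref{l.average}, each $U_b$ has at most $2^c$ elements. So there are no light simplices when $i\ge2^c$, and $\beta_i=0$ in that range. Part (iii) follows.
\end{proof}

Normal toric rings are Cohen--Macaulay \cite{Ho}. The case $i=c$ of (i) therefore bounds their Cohen--Macaulay type in terms of the codimension. The other cases of Lemma \ref{l.condition} give bounds for rings that need not be seminormal.

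\begin{corollary}
Let $I_A$ be any toric ideal of height $c$, and let $i\ge1$.
\begin{enumerate}[label=(\roman*)]
\item If the normalization of $R/I_A$ has $t$ minimal generators as an $R$-module, then its $i$-th Betti number over $R$ is at most $t\binom{t(i+2)^c-1}{i}$.
\item If $x_1^d,\ldots,x_s^d$ lie in the conductor of $R/I_A$, then
\[
  \beta_i(R/I_A)\le\binom{\bigl((d+1)(i+1)+1\bigr)^c-1}{i}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem \ref{t.main} with Lemma \ref{l.condition}(i) for $N=\overline Q$, and with Lemma \ref{l.condition}(iii) for $N=Q$.
\end{proof}

\section{Sharpness, graphs, and splittings}\label{s.graphs}

\subsection{Unimodular toric ideals}
The hyperplanes $\{y_j=k\}$ with $j\in[s]$ and $k\in\Z$ cut $L_\R=L\otimes\R$ into polytopes. (We ignore the coordinates that vanish on $L$.) These polytopes form an $L$-periodic cell complex $X$. Following \cite{BPS}, we call $I_A$ \emph{unimodular} if every vertex of $X$ lies in $L$. This holds when $A$ is totally unimodular.

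A unimodular ideal is normal. Indeed, if $Au\in\overline Q$ with $u\in\Z^s$, then the polytope $\{y\in L_\R\mid y\le u\}$ is nonempty. Any vertex $y$ of it lies in $L$, and $Au=A(u-y)\in Q$.

For unimodular ideals the optimal bounds follow by combining the resolution of \cite{BPS} with a count of cells that goes back to Voronoi \cite{Vo}. We include the argument because it shows what to expect in general.

\begin{theorem}\label{t.unimodular}
If $I_A$ is unimodular of height $c$, then $\beta_i(R/I_A)\le i!\,S(c+1,i+1)$ for all $i\ge0$.
\end{theorem}

\begin{proof}
Label each cell of $X$ by the coordinatewise maximum of its vertices. For $u\in\Z^s$, the cells with label at most $u$ form the polytope $\{y\in L_\R\mid y\le u\}$, which is empty or contractible. By the criterion of Bayer and Sturmfels \cite{BS}, $X/L$ supports a free resolution of $R/I_A$. Its $i$-th rank is the number of $L$-orbits of $i$-dimensional cells. It is minimal if no cell has the same label as one of its proper faces.

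Choose a translation-invariant total order on $L$, and let $X'$ be the corresponding pulling triangulation of $X$. It is $L$-periodic. If $f_i$ is the number of orbits of $i$-simplices of $X'$, then $\beta_i\le f_i$.

We check that $X'$ is unimodular. A maximal simplex has vertices $l_0,\ldots,l_c$ with $l_k\in X_k\setminus X_{k-1}$, where $X_0\subset\cdots\subset X_c$ is a full flag of cells of $X$. For each $k\ge1$, some coordinate $y_{j_k}$ is a constant integer on $X_{k-1}$ and is not constant on $X_k$. The cell $X_k$ lies between two consecutive integer values of this coordinate. So $(l_k-l_0)_{j_k}=\pm1$, while $(l_{k'}-l_0)_{j_k}=0$ for $k'<k$. Hence the vectors $l_k-l_0$ form a basis of $L$.

The relative interior of a unimodular $i$-simplex contains $\binom{m-1}{i}$ points of $\frac1mL$. Counting $\frac1mL/L$ gives
\[
  \sum_if_i\binom{m-1}{i}=m^c=\sum_ii!\,S(c+1,i+1)\binom{m-1}{i}\qquad\text{for all }m\ge1 .
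\]
The second equality is the expansion of $m^{c+1}$ in falling factorials, divided by $m$. Therefore $f_i=i!\,S(c+1,i+1)$.
\end{proof}

\begin{example}\label{ex.sharp}
The following ideal appears in \cite{BPS}. Index $s=c(c+1)$ variables by the ordered pairs $(k,l)$ of distinct elements of $[c+1]$, and let
\[
  L=\{(p_k-p_l)_{k\ne l}\mid p\in\Z^{c+1}\}.
\]
This is a saturated lattice of rank $c$ with $L\cap\N^s=\{0\}$. The complex $X$ is the affine Coxeter complex of type $A_c$. Its cells are simplices with vertices in $L$, so $X=X'$. The coordinates come in pairs $\pm y_j$, so each cell is determined by its label, and the resolution above is minimal. Thus $\beta_i=i!\,S(c+1,i+1)$ for all $i$.

In particular $\beta_1=2^c-1$, so Theorem \ref{t.generators} is sharp for every $c$. For fixed $i$, the number $i!\,S(c+1,i+1)$ is asymptotic to $(i+1)^c$. So the exponential dependence on $c$ in Corollary \ref{c.main} is unavoidable.
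\end{example}

\begin{corollary}
Let $G$ be a connected graph with $n$ vertices and $q$ edges.
\begin{enumerate}[label=(\roman*)]
\item If $G$ is bipartite, then $\beta_i(R/I_G)\le i!\,S(q-n+2,i+1)$ for all $i$.
\item If $G$ is not bipartite and $I_G$ is normal, then $I_G$ is generated by at most $2^{q-n}-1$ binomials.
\end{enumerate}
\end{corollary}

\begin{example}
Subdivide every edge of $K_4$, or of $K_{3,3}$, once. The resulting graphs are bipartite and all their cycles are chordless. Their toric ideals have heights $3$ and $4$, with $7$ and $15$ minimal generators. So in these heights, graphs already attain the bound of Theorem \ref{t.generators}.
\end{example}

\subsection{Splittings}
Let $I_A=I_1+I_2$, where $I_1$ and $I_2$ are toric ideals of heights $c_1$ and $c_2$. Their lattices have sum $L$. So both ideals are homogeneous for our multigrading, and $c\le c_1+c_2$. When $I_A$ is seminormal, Corollary \ref{c.main} therefore bounds all its Betti numbers in terms of $c_1+c_2$, and hence in terms of $\beta_1(R/I_1)+\beta_1(R/I_2)$.

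When $c=c_1+c_2$ there is an exact formula, with no normality hypothesis. Its proof uses a theorem of Davis \cite{Da} on prime ideals of the principal class, whose short argument we recall.

\begin{theorem}\label{t.kunneth}
Let $I_A=I_1+I_2$ be a sum of toric ideals. Then $\height I_A=\height I_1+\height I_2$ if and only if
\begin{equation}\label{e.kunneth}
  \beta_{i,b}(R/I_A)=\sum_{\substack{i_1+i_2=i\\ b_1+b_2=b}}\beta_{i_1,b_1}(R/I_1)\,\beta_{i_2,b_2}(R/I_2)\qquad\text{for all $i$ and $b$.}
\end{equation}
\end{theorem}

\begin{proof}
Suppose that $c=c_1+c_2$. The ring $B=R/I_1\otimes_\K R/I_2$ is an affine semigroup ring, hence a domain, of dimension $2s-c$. Let $\mathfrak p\subseteq B$ be generated by the $s$ elements $g_j=x_j\otimes1-1\otimes x_j$. Then $B/\mathfrak p\cong R/I_A$, so $\mathfrak p$ is a prime of height $s$. Thus $B_{\mathfrak p}$ is a regular local ring with regular system of parameters $g_1,\ldots,g_s$.

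The surjection $(B/\mathfrak p)[T_1,\ldots,T_s]\to\operatorname{gr}_{\mathfrak p}(B)$ therefore becomes an isomorphism after localizing at $\mathfrak p$. Its source is a domain, so it is already an isomorphism. This says that $g_1,\ldots,g_s$ is quasi-regular. The $g_j$ are homogeneous of positive degree, so they form a regular sequence.

By reduction to the diagonal, $\Tor_k^R(R/I_1,R/I_2)$ is the $k$-th Koszul homology of $B$ with respect to $g_1,\ldots,g_s$. So it vanishes for $k>0$. The tensor product of the minimal free resolutions of $R/I_1$ and $R/I_2$ is then the minimal free resolution of $R/I_A$, which gives \eqref{e.kunneth}.

Conversely, pass to the positive $\Z$-grading. For a homogeneous ideal $J$, the polynomial $\sum_{i,j}(-1)^i\beta_{i,j}(R/J)z^j$ vanishes at $z=1$ to order exactly $\height J$. If \eqref{e.kunneth} holds, the polynomial of $I_A$ is the product of those of $I_1$ and $I_2$. So the heights add.
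\end{proof}

\begin{remark}
Heights add when a bipartite graph is glued to another graph along an edge. So Theorem \ref{t.kunneth} recovers the Betti number formula of \cite{FHKVT} for that splitting.
\end{remark}

\section{Future directions}

There is a wide gap between Corollary \ref{c.main} and Example \ref{ex.sharp} when $i\ge2$.

\begin{question}
Does every normal toric ideal of height $c$ satisfy $\beta_i(R/I)\le i!\,S(c+1,i+1)$? In particular, is its Cohen--Macaulay type at most $c!$?
\end{question}

Theorem \ref{t.generators} indexes the generators by $L/2L$. The count in Theorem \ref{t.unimodular} suggests that the $i$-th syzygies could be indexed by a subset of $L/(i+1)L$. For seminormal ideals, Example \ref{ex.seminormal} shows that the optimal bounds are larger, and we do not know them even for $i=1$.

A normal toric ideal of height two is resolved by a Koszul complex or by the Hilbert--Burch complex of a $2\times3$ matrix of monomials \cite{PS}. Since only finitely many Betti sequences occur in each height, one can hope for a similar description in general.

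\begin{question}
For each $c$, is there a finite list of complexes from which the minimal free resolution of every normal toric ideal of height $c$ is obtained by substituting monomials for the variables?
\end{question}

\end{document}
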